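\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Bochner-Riesz means for resonant oscillators]
{Bochner-Riesz means and their commutators for resonant harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which $p$ the Bochner-Riesz means of every positive order for
$H=-\Delta+\sum_j\omega_j^2x_j^2$ are uniformly bounded on $L^p(\RR^n)$.
For integer frequencies with sum $m$, we prove that the means and their commutators with BMO functions are bounded when $|1/p-1/2|\le 1/(2m+2)$. This interval is exact for a large family of resonances, including $1:1:2$, and $1:2:\dots:n$ for odd $n$. For these operators the sum of the frequencies therefore takes the place of the dimension. The proof dominates the evolution of $H$ by a Radon transform of the isotropic evolution in $\RR^m$, and then applies the recent restriction theorem for the paraboloid. We also show that for $n\ge3$ the isotropic oscillator has a strictly larger interval than any other oscillator, resonant or not.
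\end{abstract}

\maketitle

\section{Introduction}

The classical Bochner-Riesz means on $\RR^n$ are the operators $S_R^\delta=(1+\Delta/R^2)_+^\delta$. For $n\ge2$ and $p\ne2$, the Bochner-Riesz conjecture asserts that they are bounded on $L^p$ exactly when
\[
\delta>\delta(p)=\max\Big\{n\Big|\frac1p-\frac12\Big|-\frac12,\,0\Big\}.
\]
By interpolation, the whole difficulty lies in the small orders: the means of \emph{every} positive order should be bounded for $|1/p-1/2|\le1/(2n)$. In the plane this is due to Carleson and Sj\"olin \cite{CS}. In all dimensions it follows from the recent local smoothing theorem of \cite{O}. For the commutators $[b,S_R^\delta]f=bS_R^\delta f-S_R^\delta(bf)$ with $b\in\BMO$, see Hu and Lu \cite{HL}.

This paper treats the problem of small orders for the harmonic oscillator
\begin{equation}\label{H}
H=H_\omega=-\Delta+\sum_{j=1}^n\omega_j^2x_j^2,\qquad \omega=(\omega_1,\dots,\omega_n)\in(0,\infty)^n.
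\end{equation}
Its eigenvalues are $\lambda_\mu=\sum_j\omega_j(2\mu_j+1)$, $\mu\in\mathbb N_0^n$, and its normalized eigenfunctions $\Phi_\mu$ are products of dilated Hermite functions. The Bochner-Riesz means are
\[
S_R^\delta(H)f=\sum_\mu\Big(1-\frac{\lambda_\mu}{R^2}\Big)_+^\delta\langle f,\Phi_\mu\rangle\Phi_\mu .
\]
We study the estimates
\begin{align}
\sup_{R>0}\|S_R^\delta(H)\|_{p\to p}&\le C,\label{BR}\\
\sup_{R>0}\big\|[b,S_R^\delta(H)]\big\|_{p\to p}&\le C\|b\|_{\BMO}\quad\text{for all }b\in\BMO(\RR^n).\label{COM}
\end{align}
Let $\I(\omega)$ be the set of $p\in(1,\infty)$ for which \eqref{BR} holds for every $\delta>0$. By dilation, $\I(\omega)$ depends only on the ratios of the frequencies.

For $n=1$ we have $\I=[4/3,4]$, by the work of Askey and Wainger \cite{AW} and Thangavelu \cite{T}. For $n\ge2$ and equal frequencies, Karadzhov \cite{K} proved \eqref{BR} for $\delta>\delta(p)$ and $p\le2n/(n+2)$. Using the eigenfunction bounds of Koch and Tataru \cite{KT}, Chen, Ouhabaz, Sikora and Yan \cite{COSY} extended this to a class of potentials $V\sim|x|^2$ which, up to dilation, contains all those in \eqref{H}. Chen, Lin and Yan \cite{CLY} proved the corresponding commutator estimates for the same class.

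These theorems concern orders $\delta>1/2$, and their conclusions do not depend on the potential. Interpolating them with $L^2$ gives no point of $\I(\omega)$ other than $2$. In the negative direction, Lee and Ryu \cite{LR} found an obstruction at the turning points which shows that $|1/p-1/2|\le1/(2n+2)$ for $p\in\I(1,\dots,1)$; see also \cite{S}. For comparison, on a closed hyperbolic manifold the analogue of $\I$ is the single point $2$ \cite{Z}.

Our first result gives a nontrivial interval whenever the frequencies are commensurable. After a dilation they are then integers.

\begin{theorem}\label{Thm1}
Let $n\ge2$, let $\omega_1,\dots,\omega_n$ be positive integers, and put $m=\omega_1+\dots+\omega_n$. If
\begin{equation}\label{range}
\frac{2(m+1)}{m+2}\le p\le\frac{2(m+1)}{m},
\end{equation}
then \eqref{BR} and \eqref{COM} hold for every $\delta>0$.
\end{theorem}

The second result shows that the dependence on $m$ is real.

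\begin{theorem}\label{Thm2}
Let $n\ge2$. Suppose that the list $(\omega_1,\dots,\omega_n)$ can be partitioned into blocks of the forms
\[
(1,2,\dots,l),\qquad (1,\dots,1,l),\qquad (1,2,2,\dots,2),
\]
where $l\ge1$ is the length of the block, and that some block has odd length. Then, for $1<p<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{BR} holds for every $\delta>0$;
\item[(ii)] \eqref{COM} holds for every $\delta>0$;
\item[(iii)] $p$ satisfies \eqref{range}.
\end{itemize}
\end{theorem}

The parity condition is automatic when $n$ is odd. In that case $\I(1,2,\dots,n)$ is the interval $|1/p-1/2|\le1/(n^2+n+2)$. In $\RR^3$ we obtain the following exact ranges.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\omega&(1,1,1)&(1,1,2)&(1,1,3)&(1,2,2)&(1,2,3)\\ \hline
\I(\omega)&[\frac85,\frac83]&[\frac53,\frac52]&[\frac{12}7,\frac{12}5]&[\frac{12}7,\frac{12}5]&[\frac74,\frac73]
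\end{array}
\]

Theorem~\ref{Thm1} uses one deep result, the critical extension estimate for the paraboloid from the preprint \cite{O}. It is stated in \eqref{ext} below. When all frequencies are equal, the lens transform \cite{N} turns the oscillator into a free particle, and that estimate applies directly. For unequal frequencies there is no such reduction, because each coordinate needs its own change of time. Indeed, Theorem~\ref{Thm2} shows that the isotropic conclusion can fail.

The new ingredient is a lifting to $m$ dimensions (Lemma~\ref{lift}). From $f$ we build a function $\Psi$ on $\RR^m$ such that
\[
|e^{-itH/2}f(x)|\le\int_{\{X:\,C(t)X=x\}}\big|e^{-it(-\Delta+|X|^2)/2}\Psi(X)\big|\,d\mathcal H^{m-n}(X),
\]
where $C(t):\RR^m\to\RR^n$ is a rotating orthogonal projection. In effect, one oscillator of frequency $k$ is replaced by $k$ oscillators of frequency one.

The necessity in Theorem~\ref{Thm2} does not depend on \cite{O}. It rests on Kakeya compression, a mechanism found by Bourgain \cite{B} and developed in \cite{MS,GWZ}. We construct families of Lissajous curves of equal energy whose Jacobian has a zero of order $m$. These show that the lifting loses nothing.

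We do not determine the critical order outside \eqref{range}, and we do not claim that \eqref{range} is optimal for every integer vector $\omega$. For incommensurable frequencies we prove only necessary conditions. These are given in Section~\ref{sec5}, together with a maximal estimate.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $\omega$ and on exponents such as $p,s,\delta,\ve$. The $L^2$ Sobolev space of order $s$ on $\RR$ is $W^2_s$, and $M$ is the Hardy-Littlewood maximal operator. We put
\[
U(t)=e^{-itH/2},\qquad p_m=\frac{2(m+1)}m .
\]
The first two lemmas hold in every dimension and for all frequencies.

\begin{lemma}\label{heat}
Let $\lambda\ge1$, $u\in\RR$ and $1\le p\le\infty$. Then
\begin{align}
|e^{-(1-iu)H/\lambda}f|&\lesssim(1+|u|)^nMf,\label{heat1}\\
\|x^\alpha\partial^\beta e^{-H/\lambda}f\|_p&\le C_{\alpha\beta}\,\lambda^{(|\alpha|+|\beta|)/2}\|f\|_p.\label{heat2}
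\end{align}
\end{lemma}

\begin{proof}
By Mehler's formula \cite{T}, the kernel of $e^{-zH}$ for $\Re z>0$ is
\[
\prod_{j=1}^n\Big(\frac{\omega_j}{2\pi\sinh2\omega_jz}\Big)^{1/2}
\exp\Big(-\frac{\omega_j}4\big[(x_j-y_j)^2\coth\omega_jz+(x_j+y_j)^2\tanh\omega_jz\big]\Big).
\]
For $0<a\le\max_j\omega_j$ and $v\in\RR$ we have $|\sinh2(a+iv)|\ge2a$, $\Re\tanh(a+iv)\ge0$, and
\[
\Re\coth(a+iv)=\frac{\sinh a\cosh a}{\sinh^2a+\sin^2v}\gtrsim\frac a{a^2+v^2}.
\]
For $z=(1-iu)/\lambda$ the kernel is therefore $O(\lambda^{n/2}e^{-c\lambda|x-y|^2/(1+u^2)})$. This gives \eqref{heat1}.

For $z=1/\lambda$ the exponent is comparable to $-\lambda|x-y|^2-|x+y|^2/\lambda$. Each factor $x_j$ and each derivative thus costs at most $C\lambda^{1/2}$. So the kernel in \eqref{heat2} is $O(\lambda^{(n+|\alpha|+|\beta|)/2}e^{-c\lambda|x-y|^2})$, and \eqref{heat2} follows.
\end{proof}

The next lemma is a form of the lens transform.

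\begin{lemma}\label{lens}
Let $a\in\RR^n$ and $t\in\RR$. Put $s_j=\omega_j^{-1}\sin\omega_jt$ and $d_j=\cos\omega_jt-a_js_j$, and suppose that none of these numbers vanishes. Then for Schwartz functions $g$,
\[
\big|U(t)\big(e^{-\frac i2\sum a_jy_j^2}g\big)(x)\big|
=\prod_j|d_j|^{-1/2}\,\Big|\big(e^{\frac i2\sum(s_j/d_j)\partial_j^2}g\big)\Big(\frac{x_1}{d_1},\dots,\frac{x_n}{d_n}\Big)\Big|.
\]
\end{lemma}

\begin{proof}
By Mehler's formula and the formula for the free Schr\"odinger kernel, both sides equal
\[
\prod_j|2\pi s_j|^{-1/2}\,\Big|\int\exp\Big(i\sum_j\frac{d_jy_j^2-2x_jy_j}{2s_j}\Big)g(y)\,dy\Big|.\qedhere
\]
\end{proof}

The restriction theorem that we need is the following. For $m\ge2$, $\ve>0$ and $N\ge1$,
\begin{equation}\label{ext}
\Big\|\int_{\{y\in\RR^m:|y|\le1\}}e^{i(x\cdot y+t|y|^2)}g(y)\,dy\Big\|_{L^{p_m}(\{|x|+|t|\le N\})}\le C_{m,\ve}N^\ve\|g\|_{p_m}.
\end{equation}
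See \cite[Lemma 9.2 and (12.4)]{O}, and the account in \cite[Section 3]{Ch}. It is known that \eqref{ext} implies local smoothing for the Schr\"odinger equation; compare Rogers \cite{R}. We use that consequence in the following form.

\begin{lemma}\label{LS}
Let $m\ge2$, $p=p_m$ and $\lambda,\rho,\ve>0$. If a Schwartz function $\Psi$ on $\RR^m$ satisfies $\|\Psi\|_p\le A$ and $\|\nabla\Psi\|_p\le\lambda^{1/2}A$, then
\[
\frac1\rho\int_{-\rho}^\rho\|e^{it\Delta/2}\Psi\|_p^p\,dt\lesssim(1+\lambda\rho)^\ve A^p .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. The Littlewood-Paley piece of $\Psi$ at frequency $N\ge2$ has $L^p$ norm $O(A\min\{1,\lambda^{1/2}/N\})$. So it suffices to show, for $\chi\in C_c^\infty$ and $N\ge1$, that
\[
\|e^{it\Delta/2}\chi(D/N)\Psi\|_{L^p(\RR^m\times[-1,1])}\lesssim N^\ve\|\Psi\|_p .
\]
For $|t|\le N^{-2}$ the convolution kernel is uniformly integrable. Every other dyadic range of $t$ rescales to $1/2\le|t|\le1$, with a smaller $N$.

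In that range the kernel is $O(N^m(N|x|)^{-K})$ for $|x|\ge CN$ and every $K$. After a decomposition and a translation, we may thus assume that $\Psi$ is supported in $B(0,N)$ and that $|x|\lesssim N$. The function $\Psi'=\chi(D/N)\Psi$ has norm $O(\|\Psi\|_p)$, and its part outside $B(0,2N)$ is negligible. Substitute $y=2Ny'$ in
\[
|e^{it\Delta/2}\Psi'(x)|=|2\pi t|^{-m/2}\Big|\int e^{i(|y|^2-2x\cdot y)/(2t)}\Psi'(y)\,dy\Big|,
\]
and apply \eqref{ext} in the variables $(-2Nx/t,\,2N^2/t)$. The resulting bound is $N^{m-(2m+2)/p+2\ve}\|\Psi\|_p=N^{2\ve}\|\Psi\|_p$.
\end{proof}

\section{Proof of Theorem~\ref{Thm1}}

In this section the $\omega_j$ are positive integers with sum $m$. We prove a multiplier theorem that contains Theorem~\ref{Thm1}.

\begin{theorem}\label{mult}
Let $p$ satisfy \eqref{range} and let $s>1/2$. If $F\in W^2_s$ is supported in $[-1,1]$, then for all $\lambda>0$ and $b\in\BMO(\RR^n)$,
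\[
\|F(H/\lambda)\|_{p\to p}\lesssim\|F\|_{W^2_s},\qquad
\big\|[b,F(H/\lambda)]\big\|_{p\to p}\lesssim\|b\|_{\BMO}\|F\|_{W^2_s}.
\]
\end{theorem}

To obtain Theorem~\ref{Thm1}, take $\lambda=R^2$ and $F(\mu)=\zeta(\mu)(1-\mu)_+^\delta$, where $\zeta$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. This $F$ belongs to $W^2_s$ for $1/2<s<1/2+\delta$.

Theorem~\ref{mult} rests on two lemmas. Let $\UU(t)=e^{-it(-\Delta+|X|^2)/2}$ be the isotropic evolution on $\RR^m$. For a linear map $C:\RR^m\to\RR^n$ with $CC^T=I$, define the fiber integral
\[
C_*g(x)=\int_{\ker C}g(C^Tx+Z)\,dZ .
\]

\begin{lemma}\label{lift}
There are a real quadratic form $Q$ on $\RR^m$ and linear maps $C(t):\RR^m\to\RR^n$, $t\in\RR$, with $C(t)C(t)^T=I$, that have the following property. For every Schwartz function $g$ on $\RR^m$ and almost every $t$,
\[
\big|U(t)\,C(0)_*g\big|\le C(t)_*\big|\UU(t)(e^{-iQ}g)\big|\quad\text{on }\RR^n.
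\]
\end{lemma}

\begin{lemma}\label{ST}
Let $2\le p\le p_m$ and $\ve>0$. For all $\lambda\ge1$ and $T\ge1$,
\[
\Big(\frac1T\int_{-T}^T\|e^{-(1-iu)H/\lambda}f\|_p^p\,du\Big)^{1/p}\lesssim T^\ve\|f\|_p .
\]
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{mult}]
By duality we may assume $p\ge2$. Since $H\ge m$, we may also assume $\lambda\ge1$. Put $G(\mu)=e^\mu F(\mu)$, $I_0=[-1,1]$, and $I_j=\{2^{j-1}<|u|\le2^j\}$ for $j\ge1$. Fourier inversion gives
\[
F(H/\lambda)=\sum_{j\ge0}T_j,\qquad T_j=\frac1{2\pi}\int_{I_j}\widehat G(u)\,e^{-(1-iu)H/\lambda}\,du .
\]
Let $A_j=2^{j/2}\|\widehat G\|_{L^2(I_j)}$, so that $A_j\lesssim2^{-j(s-1/2)}\|F\|_{W^2_s}$. H\"older's inequality, Lemma~\ref{ST} and \eqref{heat1} give
\begin{equation}\label{Tj}
\|T_j\|_{p\to p}\lesssim2^{j\ve}A_j,\qquad |T_jf|\lesssim2^{jn}A_j\,Mf .
\end{equation}
Fix $\ve\in(0,1)$ with $(n+1)\ve<s-1/2$. The first assertion follows by summing over $j$.

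For the commutator we use the conjugation method of Coifman, Rochberg and Weiss \cite{CRW}; see also \cite{ABKP}. Suppose first that $b$ is real and bounded, with $\|b\|_{\BMO}\le1$. By the John-Nirenberg inequality there is $\gamma=\gamma(n,p)>0$ such that $e^{\pm p\gamma b}$ are $A_p$ weights, with characteristics bounded independently of $b$.

Consider the entire family $e^{zb}T_je^{-zb}$. By \eqref{Tj} and Muckenhoupt's theorem, its norm on $L^p$ is $O(2^{j\ve}A_j)$ when $\Re z=0$, and $O(2^{jn}A_j)$ when $\Re z=\pm\gamma$. By the three lines theorem the norm is $O(2^{j(n+1)\ve}A_j)$ for $|z|\le\ve\gamma$. The derivative at $z=0$ is $[b,T_j]$, so Cauchy's estimate gives
\[
\|[b,T_j]\|_{p\to p}\lesssim2^{j(n+1)\ve}A_j .
\]
This is summable in $j$. A general $b$ is handled by truncating its real and imaginary parts and using Fatou's lemma, since $F(H/\lambda)$ has a Schwartz kernel.
\end{proof}

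\subsection{Proof of Lemma~\ref{lift}}
For a positive integer $k$ and $1\le l\le k$, put
\[
a_l=\cot\frac{(2l-1)\pi}{2k},\qquad c_l=\frac{(1+a_l^2)^{1/2}}k,\qquad d_l(t)=\cos t-a_l\sin t .
\]
We need the classical identities
\begin{equation}\label{ids}
\cos kt=\prod_{l=1}^kd_l(t),\qquad
\frac1{\cos^2kt}=\sum_{l=1}^k\frac{c_l^2}{d_l(t)^2},\qquad
\frac{\tan kt}k=\sum_{l=1}^kc_l^2\,\frac{\sin t}{d_l(t)} .
\end{equation}
In the first, both sides are homogeneous polynomials of degree $k$ in $(\cos t,\sin t)$. They have the same $k$ zeros in $(0,\pi)$ and agree at $t=0$. The second follows from the first because $(\log|d_l|)''=-(1+a_l^2)/d_l^2$. The third follows from the second by integration from $0$ and analytic continuation, because $(\sin t/d_l)'=1/d_l^2$.

Label the coordinates of $\RR^m$ as $X_{jl}$, with $1\le j\le n$ and $1\le l\le\omega_j$. Let $a_{jl},c_{jl},d_{jl}$ be the quantities above for $k=\omega_j$. Define
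\[
Q(X)=\frac12\sum_{j,l}a_{jl}X_{jl}^2,\qquad
(C(t)X)_j=\sum_{l=1}^{\omega_j}c_{jl}\,\frac{\cos\omega_jt}{d_{jl}(t)}\,X_{jl}.
\]
By the first identity in \eqref{ids}, the entries of $C(t)$ are trigonometric polynomials. Its rows have disjoint supports, and by the second identity they have length one. Thus $C(t)C(t)^T=I$.

Fix $t$ with $\sin2\omega_jt\ne0$ for all $j$. Then $\sin t\neq0$ and all $d_{jl}(t)\ne0$. Let $f=C(0)_*g$ and
\[
v=\exp\Big(\frac i2\sum_j\frac{\tan\omega_jt}{\omega_j}\partial_j^2\Big)f,\qquad
V=\exp\Big(\frac i2\sum_{j,l}\frac{\sin t}{d_{jl}(t)}\partial_{jl}^2\Big)g .
\]
We have $\widehat f(\xi)=\widehat g(C(0)^T\xi)$, where $(C(0)^T\xi)_{jl}=c_{jl}\xi_j$. By the third identity in \eqref{ids}, the second multiplier evaluated at $C(0)^T\xi$ equals the first evaluated at $\xi$. Hence
\begin{equation}\label{push}
v=C(0)_*V .
\end{equation}

Let $B=\operatorname{diag}(\cos\omega_jt)$ and $\mathbb B=\operatorname{diag}(d_{jl}(t))$. Then $BC(0)=C(t)\mathbb B$. By \eqref{ids}, the numbers $|\det B|$ and $|\det\mathbb B|$ have a common value $D$. Lemma~\ref{lens}, applied once on $\RR^n$ and once on $\RR^m$, gives
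\[
|U(t)f(By)|=D^{-1/2}|v(y)|,\qquad |\UU(t)(e^{-iQ}g)(\mathbb BY)|=D^{-1/2}|V(Y)| .
\]
For every test function $\varphi\ge0$ on $\RR^n$, it follows from \eqref{push} that
\begin{align*}
\int|U(t)f|\,\varphi\,dx&=D^{1/2}\int|v(y)|\,\varphi(By)\,dy
\le D^{1/2}\int|V(Y)|\,\varphi(BC(0)Y)\,dY\\
&=\int|\UU(t)(e^{-iQ}g)(X)|\,\varphi(C(t)X)\,dX .
\end{align*}
This proves the lemma.\hfill$\Box$

\subsection{Proof of Lemma~\ref{ST}}
The case $p=2$ is trivial. By interpolation we may assume $p=p_m$.

\smallskip
\noindent{\bf Step 1. An estimate on $\RR^m$.}
Suppose that a Schwartz function $\Psi$ on $\RR^m$ satisfies
\begin{equation}\label{symb}
\|X^\alpha\partial^\beta\Psi\|_p\le C_{\alpha\beta}\,\lambda^{(|\alpha|+|\beta|)/2}A\quad\text{for all }\alpha,\beta .
\end{equation}
Let $w(X)=(1+|X|^2/\lambda)^m$. We claim that
\begin{equation}\label{iso}
\frac1\tau\int_{-\tau}^\tau\|w\,\UU(t)\Psi\|_p^p\,dt\lesssim(\lambda\tau)^\ve A^p,\qquad\tau\ge1/\lambda .
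\end{equation}

We have $X_{jl}\,\UU(t)=\UU(t)(X_{jl}\cos t-i\sin t\,\partial_{jl})$. So $w\,\UU(t)\Psi$ is a finite combination, with bounded coefficients, of functions $\UU(t)\Psi'$. Each $\Psi'$ is obtained from $\Psi$ by applying at most $2m$ of the operators $\lambda^{-1/2}X_{jl}$ and $\lambda^{-1/2}\partial_{jl}$, and so it satisfies \eqref{symb}. It therefore suffices to prove \eqref{iso} without the weight. Since $\UU(\pi)$ is a unimodular multiple of a reflection, we may also assume $\tau\le\pi/2$.

Put $\sigma=\tan t$. Since $m(p/2-1)=1$, Lemma~\ref{lens} gives
\[
\|\UU(t)\Psi\|_p^p\,dt=(1+\sigma^2)^{-1/2}\|e^{i\sigma\Delta/2}\Psi\|_p^p\,d\sigma .
\]
For $\tau\le\pi/4$ the claim now follows from Lemma~\ref{LS}. By the same lemma, each dyadic part of the range $1\le|\sigma|\le\lambda$ contributes $O(\lambda^{\ve/2}A^p)$.

The times with $|\sigma|>\lambda$ form a set of measure $O(1/\lambda)$, on which $|\sin t|\ge2^{-1/2}$. For such $t$, Mehler's formula and the inequalities of Hausdorff-Young and H\"older give
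\[
\|\UU(t)\Psi\|_p\lesssim\|\Psi\|_{p'}\le\|w^{-1}\|_{m+1}\|w\Psi\|_p\lesssim\lambda^{1/p}A .
\]
These times contribute $O(A^p)$, and \eqref{iso} follows.

\smallskip
\noindent{\bf Step 2. Descent to $\RR^n$.}
Let $f$ be a Schwartz function and put $f_0=e^{-H/\lambda}f$. Define $g$ on $\RR^m$ by
\[
g(C(0)^Tx+Z)=f_0(x)\,\lambda^{-(m-n)/2}e^{-\pi|Z|^2/\lambda},\qquad x\in\RR^n,\quad Z\in\ker C(0).
\]
Then $C(0)_*g=f_0$. By \eqref{heat2}, the function $\Psi=e^{-iQ}g$ satisfies \eqref{symb} with
\[
A=\lambda^{-(m-n)/(2p')}\|f\|_p .
\]
On every affine subspace of dimension $m-n$, the $L^{p'}$ norm of $w^{-1}$ is $O(\lambda^{(m-n)/(2p')})$. Lemma~\ref{lift} and H\"older's inequality on the fibers of $C(t)$ therefore give
\[
\|U(t)f_0\|_p\lesssim\lambda^{(m-n)/(2p')}\|w\,\UU(t)\Psi\|_p
\]
for almost every $t$. When we insert this into \eqref{iso}, the two powers of $\lambda$ cancel, and we obtain
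\[
\frac1\tau\int_{-\tau}^\tau\|U(t)e^{-H/\lambda}f\|_p^p\,dt\lesssim(\lambda\tau)^\ve\|f\|_p^p .
\]
The lemma follows with $t=-2u/\lambda$ and $\tau=2T/\lambda$.\hfill$\Box$

\section{Proof of Theorem~\ref{Thm2}}

We now allow arbitrary positive frequencies, and write $\Omega=\operatorname{diag}(\omega_j)$. Let $\J$ be the $2n$-dimensional space of solutions $y:\RR\to\RR^n$ of $y''+\Omega^2y=0$. It carries the symplectic form and the energy form
\[
\sigma(y,z)=y\cdot z'-y'\cdot z,\qquad E(y,z)=y'\cdot z'+\Omega y\cdot\Omega z=\sigma(y',z).
\]
Both are independent of $t$. We write $E(y)=E(y,y)$. For an $n$-dimensional subspace $V\subset\J$ with basis $y_1,\dots,y_n$, put
\[
\Delta_V(t)=\det\big(y_1(t),\dots,y_n(t)\big).
\]
A change of basis multiplies $\Delta_V$ by a nonzero constant. Our necessary condition is the following.

\begin{theorem}\label{nec}
Let $V\subset\J$ be an $n$-dimensional subspace on which $\sigma$ is degenerate. Suppose that $\Delta_V\not\equiv0$, and that $\Delta_V(t)=O(t^\nu)$ as $t\to0$ for some integer $\nu\ge1$. If \eqref{BR} or \eqref{COM} holds for some $1<p<\infty$ and $0<\delta<1$, then
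\[
(\nu+1)\Big|\frac1p-\frac12\Big|-\frac12\le8\nu\delta .
\]
\end{theorem}

The subspaces will be assembled from two kinds of pieces.

\begin{lemma}\label{blocks}
Consider an oscillator on $\RR^l$.
\begin{itemize}
\item[(a)] If its frequencies are distinct, there is an $l$-dimensional $V$ with $\Delta_V\not\equiv0$ and $\Delta_V(t)=O(t^{l(l+1)/2})$.
\item[(b)] If its frequencies are $(1,\dots,1,l)$ or $(1,2,2,\dots,2)$, there is an $l$-dimensional $V$ with $\Delta_V(t)=\sin^{2l-1}t$.
\end{itemize}
\end{lemma}

These two statements imply Theorem~\ref{Thm2}. Indeed, for each of the three types of block, the order of vanishing in Lemma~\ref{blocks} equals the sum of the frequencies in the block. Let $V$ be the direct sum of the corresponding subspaces. The determinants multiply, so $\Delta_V\not\equiv0$ and $\Delta_V(t)=O(t^m)$. The summands are $\sigma$-orthogonal and one of them has odd dimension, so $\sigma$ is degenerate on $V$. Letting $\delta\to0$ in Theorem~\ref{nec} shows that each of (i) and (ii) implies (iii). The converse is Theorem~\ref{Thm1}.

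\subsection{Proof of Lemma~\ref{blocks}}
It suffices to find an $l\times l$ matrix with the required determinant whose $j$th row consists of real combinations of $\cos\omega_jt$ and $\sin\omega_jt$. Its columns then span $V$.

For (a), take the Wronskian matrix of $\sin\omega_1t,\dots,\sin\omega_lt$. These functions are analytic and linearly independent, so the Wronskian is not identically zero. They are also odd. Their span thus has a basis with distinct odd orders of vanishing $\nu_1<\dots<\nu_l$ at $0$, and $\nu_i\ge2i-1$. In this basis every term of the Wronskian vanishes to order at least $\sum_i(\nu_i-(i-1))\ge l(l+1)/2$.

For (b), there are $l-1$ frequencies equal to $k$ and one equal to $k'$, where $(k,k')$ is $(1,l)$ or $(2,1)$. For $i<l$, let row $i$ have $\sin kt$ in column $i$, $-\cos kt$ in column $i+1$, and zeros elsewhere. The cofactors of the last row are $\sin^{i-1}kt\,\cos^{l-i}kt$, $1\le i\le l$. As the last row varies over combinations of $\cos k't$ and $\sin k't$, the determinant runs through all real trigonometric polynomials with frequencies in
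\[
\{k(l-1-2i)\pm k':\ 0\le i\le l-1\}.
\]
In both cases this is the set of odd integers in $[-(2l-1),2l-1]$. So $\sin^{2l-1}t$ occurs.\hfill$\Box$

\subsection{Proof of Theorem~\ref{nec}}
By duality we may assume $p\le2$. Put $h=1/p-1/2$ and $t_*=1/\max_j\omega_j$. Fix $\chi\in C_c^\infty(-t_*/2,t_*/2)$ with $\chi=1$ on $[-t_*/4,t_*/4]$. For large $R$ set
\[
\lambda=R^2+\sum_j\omega_j,\qquad W(t)=e^{-it(H-\lambda)/2},\qquad T=\int\chi(t)W(t)\,dt .
\]

\smallskip
\noindent{\bf Step 1. An upper bound for $T$.}
We have $T=\psi(H-\lambda)$ for a fixed Schwartz function $\psi$. By the beta integral,
\[
\psi(\mu)=c_\delta\int\psi_\delta(v)(v-\mu)_+^\delta\,dv,\qquad
\psi_\delta(v)=\int_0^\infty\psi''(v+u)u^{-\delta}\,du .
\]
Integration by parts shows that $|\psi_\delta(v)|\lesssim(1+|v|)^{-2-\delta}$. Hence
\[
T=c_\delta\int_{-\lambda}^\infty\psi_\delta(v)(\lambda+v)^\delta S^\delta_{\sqrt{\lambda+v}}(H)\,dv .
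\]
So \eqref{BR} and \eqref{COM} imply, respectively,
\begin{equation}\label{upper}
\|T\|_{p\to p}\lesssim R^{2\delta},\qquad \|[b,T]\|_{p\to p}\lesssim R^{2\delta}\|b\|_\infty .
\end{equation}

\smallskip
\noindent{\bf Step 2. A compressed family of trajectories.}
Choose a basis $y_1,\dots,y_n$ of $V$ with $\sigma(y_1,y_i)=0$ for all $i$. Differentiation is invertible on $\J$, so $y_1=\gamma'$ for some $\gamma\in\J$. We normalize so that $E(\gamma)=1$. Note that $E(\gamma,y_i)=\sigma(y_1,y_i)=0$. For $\alpha=(\alpha_2,\dots,\alpha_n)$ near $0$, the trajectory
\[
\gamma_\alpha=\frac{\gamma+\sum_{i\ge2}\alpha_iy_i}{E(\gamma+\sum_{i\ge2}\alpha_iy_i)^{1/2}}
\]
therefore has energy one and equals $\gamma+\sum_{i\ge2}\alpha_iy_i+O(|\alpha|^2)$. The map $(t,\alpha)\mapsto\gamma_\alpha(t)$ has Jacobian $\Delta_V(t)$ at $\alpha=0$.

By analyticity there is $t_0\in(0,t_*/10)$ with $\Delta_V(t_0)\ne0$ and $\gamma(t_0)\ne\gamma(0)$. Fix an interval $J\subset(0,t_*/10)$ around $t_0$ and a number $r_0>0$, so small that the map is bi-Lipschitz on $J\times\{|\alpha|\le r_0\}$ and its image stays away from $\gamma(0)$.

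Put $r=R^{-1/4}$ and $\eta=r^{1/\nu}\ge r$. Let $A$ be the $r^2$-neighborhood of
\[
\{\gamma_\alpha(t):\ 0\le t\le\eta,\ |\alpha|\le r\}.
\]
Cover $[0,\eta]$ by $O(\eta/r)$ intervals $[t',t'+r]$ with $t'\in[0,\eta]$. For $0\le s\le r$ and $|\alpha|\le r$,
\[
\gamma_\alpha(t'+s)=\gamma(t')+sy_1(t')+\sum_{i\ge2}\alpha_iy_i(t')+O(r^2).
\]
The corresponding part of $A$ lies in a box with sides $O(r\kappa_i+r^2)$, where the $\kappa_i$ are the singular values of the matrix $(y_1(t'),\dots,y_n(t'))$. This box has volume $O(r^n(|\Delta_V(t')|+r))=O(r^n\eta^\nu)$. Consequently
\begin{equation}\label{vol}
|A|\lesssim r^{n-1}\eta^{\nu+1}.
\end{equation}

\smallskip
\noindent{\bf Step 3. Gaussian beams.}
Let $\varphi_\alpha$ be the $L^2$-normalized coherent state
\[
\varphi_\alpha(x)=c\exp\Big(-\tfrac12\big|\Omega^{1/2}(x-R\gamma_\alpha(0))\big|^2+iR\gamma_\alpha'(0)\cdot x\Big).
\]
We use two standard consequences of the generating function for the Hermite functions. First, the state follows its trajectory without changing shape:
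\begin{equation}\label{move}
|W(t)\varphi_\alpha(x)|=c\exp\Big(-\tfrac12\big|\Omega^{1/2}(x-R\gamma_\alpha(t))\big|^2\Big).
\end{equation}
Second, $|\langle\varphi_\alpha,\Phi_\mu\rangle|^2=\prod_je^{-N_j}N_j^{\mu_j}/\mu_j!$, where
\[
N_j=\frac{R^2}{2\omega_j}\big(\gamma_{\alpha,j}'(0)^2+\omega_j^2\gamma_{\alpha,j}(0)^2\big).
\]
Since $\sum_j\omega_jN_j=R^2/2$, the second fact gives
\[
G_\alpha(t):=\langle W(t)\varphi_\alpha,\varphi_\alpha\rangle=\exp\Big(\sum_jN_j\big(e^{-i\omega_jt}-1+i\omega_jt\big)\Big).
\]
Thus $|G_\alpha(t)|\le e^{-cR^2t^2}$ for $|t|\le t_*$. Moreover $G_\alpha(u/R)=\exp(-v_\alpha u^2+O(|u|^3/R))$ with $v_\alpha\approx1$, uniformly in $\alpha$.

For $|\alpha|\le r$ define
\[
f_\alpha=\int_0^\eta W(s)\varphi_\alpha\,ds,\qquad g_\alpha=\int_JW(s')\varphi_\alpha\,ds' .
\]
The bound on $G_\alpha$ gives $\|f_\alpha\|_2^2\lesssim\eta/R$ and $\|g_\alpha\|_2^2\lesssim1/R$. Furthermore
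\[
\langle Tf_\alpha,g_\alpha\rangle=\int_0^\eta\int_J\int\chi(t)\,G_\alpha(t+s-s')\,dt\,ds'\,ds .
\]
Here $|t+s-s'|\le t_*$ on the support of $\chi$, and $\chi(t)=1$ when $|t+s-s'|\le t_*/10$. The inner integral is therefore $R^{-1}(\sqrt{\pi/v_\alpha}+o(1))$, and for large $R$,
\begin{equation}\label{pair}
\Re\langle Tf_\alpha,g_\alpha\rangle\gtrsim\eta/R .
\end{equation}

\smallskip
\noindent{\bf Step 4. A lower bound for $T$.}
Put
\[
\mathcal F=\Big(\int_{|\alpha|\le r}|f_\alpha|^2\,d\alpha\Big)^{1/2},\qquad
\mathcal G=\Big(\int_{|\alpha|\le r}|g_\alpha|^2\,d\alpha\Big)^{1/2}.
\]
Since $Rr^2=R^{1/2}$, formula \eqref{move} shows that $\mathcal F$ and the $f_\alpha$ have $L^p$ and $L^2$ norms $O(e^{-cR})$ outside the dilated set $RA$. By H\"older's inequality and \eqref{vol},
\begin{equation}\label{Fp}
\|\mathcal F\|_p\lesssim\big(R^nr^{n-1}\eta^{\nu+1}\big)^h\big(r^{n-1}\eta/R\big)^{1/2}.
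\end{equation}
By \eqref{move} and the bi-Lipschitz property, $|g_\alpha(x)|\lesssim R^{-1}$ and $\int_{|\alpha|\le r}|g_\alpha(x)|\,d\alpha\lesssim R^{-n}$ for every $x$. Hence $\mathcal G^2\lesssim R^{-n-1}$, and
\begin{equation}\label{Gp}
\|\mathcal G\|_{p'}\le\|\mathcal G\|_2^{1-2h}\|\mathcal G\|_\infty^{2h}\lesssim\big(R^nr^{n-1}\big)^{-h}\big(r^{n-1}/R\big)^{1/2}.
\end{equation}

By the Marcinkiewicz-Zygmund theorem, a bounded operator on $L^p$ extends with the same norm to functions with values in a Hilbert space. Integrating \eqref{pair} in $\alpha$ therefore gives
\[
r^{n-1}\eta/R\lesssim\|T\|_{p\to p}\|\mathcal F\|_p\|\mathcal G\|_{p'}.
\]
With \eqref{Fp} and \eqref{Gp}, this becomes
\begin{equation}\label{lower}
\|T\|_{p\to p}\gtrsim\eta^{\frac12-(\nu+1)h}=R^{\frac1{4\nu}\left((\nu+1)h-\frac12\right)}.
\end{equation}

Finally, let $b$ be the characteristic function of $RA$. The set $A$ shrinks to $\gamma(0)$ as $R\to\infty$. So $(1-b)f_\alpha$ and $bg_\alpha$ both have $L^2$ norm $O(e^{-cR})$. Since $\|T\|_{2\to2}\lesssim1$,
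\[
\langle[b,T]f_\alpha,g_\alpha\rangle=-\langle Tf_\alpha,g_\alpha\rangle+O(e^{-cR}).
\]
Thus \eqref{lower} also holds with $[b,T]$ in place of $T$. Comparing with \eqref{upper} and letting $R\to\infty$ proves the theorem.\hfill$\Box$

\section{Extensions}\label{sec5}

Theorem~\ref{nec} does not require a resonance, so it restricts $\I(\omega)$ for every oscillator.

\begin{theorem}\label{general}
Let $n\ge3$ and $\omega\in(0,\infty)^n$.
\begin{itemize}
\item[(a)] If the frequencies are not all equal, then $|1/p-1/2|\le1/(2n+4)$ for every $p\in\I(\omega)$. In particular, $2(n+1)/n\in\I(\omega)$ if and only if $\omega_1=\dots=\omega_n$.
\item[(b)] If the frequencies are distinct, then every $p\in\I(\omega)$ satisfies
\[
\Big|\frac1p-\frac12\Big|\le\frac1{n^2+n+2}\quad(n\text{ odd}),\qquad
\Big|\frac1p-\frac12\Big|\le\frac1{n^2-n+4}\quad(n\text{ even}).
\]
\end{itemize}
The same conclusions hold if $\I(\omega)$ is defined by \eqref{COM}.
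\end{theorem}

\begin{proof}
Suppose that the frequencies are split into blocks of lengths $l_i$, that each block consists of distinct numbers, and that some $l_i$ is odd. As in the proof of Theorem~\ref{Thm2}, Lemma~\ref{blocks}(a) lets us apply Theorem~\ref{nec} with $\nu=\sum_il_i(l_i+1)/2$. This gives $|1/p-1/2|\le1/(2\nu+2)$.

For (a), take one block of two different frequencies and $n-2$ blocks of length one, so that $\nu=n+1$. The positive statement in (a) is Theorem~\ref{Thm1} with $m=n$. For (b), take a single block if $n$ is odd, and blocks of lengths $n-1$ and $1$ if $n$ is even.
\end{proof}

Thus an arbitrarily small perturbation of the frequencies of the Hermite operator reduces the length of $\I(\omega)$ from order $1/n$ to $O(1/n^2)$. The independence of the potential found in \cite{COSY,CLY} for $p\le2n/(n+2)$ does not persist near $p=2$.

Lemma~\ref{ST} also controls the maximal means.

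\begin{theorem}\label{max}
Let $n\ge2$, and let $\omega_1,\dots,\omega_n$ be positive integers with sum $m$. If $2\le p\le2(m+1)/m$ and $\delta>0$, then
\[
\Big\|\sup_{R>0}|S_R^\delta(H)f|\Big\|_p\lesssim\|f\|_p .
\]
For the frequencies of Theorem~\ref{Thm2}, the upper limit for $p$ cannot be increased.
\end{theorem}

\begin{proof}
Only $R\ge1$ matters. For $F\in C_c^\infty(\RR)$ and $\lambda\ge1$, Fourier inversion and \eqref{heat1} give $|F(H/\lambda)f|\le C_FMf$. We may therefore replace $(1-\mu)_+^\delta$ by $F_1(\mu)=\zeta(\mu)(1-\mu)_+^\delta$, where $\zeta$ is smooth, vanishes for $\mu\le1/2$ and equals $1$ near $\mu=1$.

Take $\phi\in C_c^\infty(0,\infty)$ with $\phi=1$ on $[1/2,2]$, and put $f_k=\phi(2^{-k}H)f$ for $k\ge0$. Interpolation between $p=2$ and $p=\infty$ gives $\sum_k\|f_k\|_p^p\lesssim\|f\|_p^p$. Uniformly for $1\le\kappa\le2$, the Fourier transform of $e^\mu F_1(\mu/\kappa)$ is $O((1+|u|)^{-1-\delta})$. Hence
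\[
\sup_{2^k\le R^2\le2^{k+1}}|F_1(H/R^2)f|\lesssim\int(1+|u|)^{-1-\delta}\,\big|e^{-(1-iu)2^{-k}H}f_k\big|\,du .
\]
By Lemma~\ref{ST} with $\ve<\delta$, the right side has $L^p$ norm $O(\|f_k\|_p)$. Summing $p$th powers over $k$ proves the estimate. The last assertion follows from Theorem~\ref{Thm2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKP} J. \'Alvarez, R. Bagby, D. Kurtz and C. P\'erez, Weighted estimates for commutators of linear operators, \emph{Studia Math.} {\bf 104} (1993), 195--209.

\bibitem{AW} R. Askey and S. Wainger, Mean convergence of expansions in Laguerre and Hermite series, \emph{Amer. J. Math.} {\bf 87} (1965), 695--708.

\bibitem{B} J. Bourgain, $L^p$-estimates for oscillatory integrals in several variables, \emph{Geom. Funct. Anal.} {\bf 1} (1991), 321--374.

\bibitem{CS} L. Carleson and P. Sj\"olin, Oscillatory integrals and a multiplier problem for the disc, \emph{Studia Math.} {\bf 44} (1972), 287--299.

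\bibitem{CLY} P. Chen, X. Lin and L. Yan, The commutators of Bochner-Riesz operators for Hermite operator, arXiv preprint, July 2022.

\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner-Riesz means, \emph{J. Anal. Math.} {\bf 129} (2016), 219--283.

\bibitem{Ch} P.-H. Chung, The sharp Fourier extension estimate for the sphere, arXiv:2611.11060.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} {\bf 103} (1976), 611--635.

\bibitem{GWZ} S. Guo, H. Wang and R. Zhang, A dichotomy for H\"ormander-type oscillatory integral operators, \emph{Invent. Math.} {\bf 238} (2024), 503--584.

\bibitem{HL} G. Hu and S. Lu, The commutator of the Bochner-Riesz operator, \emph{Tohoku Math. J.} {\bf 48} (1996), 259--266.

\bibitem{K} G. E. Karadzhov, Riesz summability of multiple Hermite series in $L^p$ spaces, \emph{C. R. Acad. Bulgare Sci.} {\bf 47} (1994), 5--8.

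\bibitem{KT} H. Koch and D. Tataru, $L^p$ eigenfunction bounds for the Hermite operator, \emph{Duke Math. J.} {\bf 128} (2005), 369--392.

\bibitem{LR} S. Lee and J. Ryu, Bochner-Riesz means for the Hermite and special Hermite expansions, \emph{Adv. Math.} {\bf 400} (2022), 108260.

\bibitem{MS} W. Minicozzi and C. Sogge, Negative results for Nikodym maximal functions and related oscillatory integrals in curved space, \emph{Math. Res. Lett.} {\bf 4} (1997), 221--237.

\bibitem{N} U. Niederer, The maximal kinematical invariance group of the harmonic oscillator, \emph{Helv. Phys. Acta} {\bf 46} (1973), 191--200.

\bibitem{O} OpenAI, preprint on the Euclidean local smoothing conjecture in all dimensions, October 2026. Statement numbers are as quoted in \cite{Ch}.

\bibitem{R} K. M. Rogers, A local smoothing estimate for the Schr\"odinger equation, \emph{Adv. Math.} {\bf 219} (2008), 2105--2122.

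\bibitem{S} R. Schippa, Local smoothing for the Hermite wave equation, arXiv:2403.19108.

\bibitem{T} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\bibitem{Z} C. Zhang, Bochner-Riesz means and the Lusin conjecture on closed manifolds, arXiv:2612.26928.

\end{thebibliography}

\end{document}
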